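\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\form}{\langle}{\rangle}
\DeclareMathOperator\Aut{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Leaves of forests and small growth rates]
{Leaves of forests and the small growth rates of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujiwara, Kim and Tanaka found the second and third smallest growth rates of
the free group of rank $d\ge2$, together with all generating sets attaining
them. We give a short elementary proof of both results. Counting the leaves of
three forests in the Cayley graph gives a linear recursive inequality for the
sizes of balls, whose characteristic root is exactly the third growth rate.
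The equality cases follow from the same count and M.~Hall's theorem on
subgroups of free groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite generating set $T$ of a group $G$, write $|g|_T$ for the word
length of $g$ over $T\cup T^{-1}$, and $B_T(n)$ for the ball of radius $n$
about the identity. The \emph{growth rate} of the pair $(G,T)$ is
\[
 e(G,T):=\lim_{n\to\infty}|B_T(n)|^{1/n}.
\]
When $G$ is a non-elementary hyperbolic group, these numbers form a
well-ordered set as $T$ varies, by a theorem of Fujiwara and Sela~\cite{FS}.
One may therefore ask for the $n$-th smallest of them, denoted $e_n(G)$.

\subsection{The three smallest growth rates}
We fix $d\ge2$ and a basis $a_1,\ldots,a_d$ of the free group $F_d$. The
equality $e_1(F_d)=2d-1$ is classical~\cite{dlH}. Put
\[
 \alpha:=d-1+\sqrt{d^2+4d-4},\qquad
 \beta:=\frac{2d-1+\sqrt{4d^2+12d-15}}2 .
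\]
These are the positive solutions of
\begin{equation}\label{eq:roots}
 \alpha^2=(2d-2)\alpha+6d-5,\qquad \beta^2=(2d-1)\beta+4d-4 .
\end{equation}
Our purpose is to give a simpler proof of the next two theorems, both due to
Fujiwara, Kim and Tanaka. As reported in~\cite{FKT}, the value $e_2(F_2)$ was
also found independently by Nyberg-Brodda.

\begin{thm}[{\cite[Theorem 1.1]{FKT}}]\label{thm:main}
For every $d\ge2$, the following hold.
\begin{enumerate}
\item $e_2(F_d)=\alpha$, and this value is attained by
$\{a_1,a_1^2,a_2,\ldots,a_d\}$.
\item $e_3(F_d)=\beta$, and this value is attained by both
\[
 \{a_1,a_1^3,a_2,\ldots,a_d\}\quad\text{and}\quad
 \Delta_d:=\{a_1,a_2,a_1a_2,a_3,\ldots,a_d\}.
\]
\end{enumerate}
\end{thm}

Two generating sets are \emph{essentially equivalent} if they become equal once
inverses and the identity are adjoined.

\begin{thm}[{\cite[Theorem 1.2]{FKT}}]\label{thm:eq}
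Up to $\Aut(F_d)$ and essential equivalence, the three sets in
Theorem~\ref{thm:main} are the only finite generating sets of $F_d$ with growth
rate $\alpha$ or $\beta$.
\end{thm}

Essentially equivalent sets define the same word length. So we assume from now
on that \emph{every generating set $T$ satisfies $T\cap T^{-1}=\varnothing$}.

\subsection{Three forests and a recursive inequality}
Call a subset of $F_d$ \emph{independent} if it is a free basis of the subgroup
it generates. The center of our proof is the following inequality.

\begin{prop}[Three forests]\label{prop:three}
Let $T$ be a finite generating set of $F_d$, and let $V\subset T$ have $d+1$
elements. If $V\setminus\{y\}$ is independent for three different $y\in V$,
then for all $n\ge1$,
\[
 |B_T(n+1)|\ge(2d-1)|B_T(n)|+(4d-4)|B_T(n-1)| .
\]
In particular, $e(F_d,T)\ge\beta$.
\end{prop}

Each of the three independent sets spans a $2d$-regular forest in the Cayley
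graph. In each forest we count the vertices outside a ball that have
\emph{exactly one} neighbor in the ball. These are the leaves of a finite
forest, so there are many of them. On the other hand, an edge labeled by one of
the three deleted elements lies in exactly two of the forests. Since $3$ is
odd, a vertex attached to the ball only by such edges cannot be counted three
times.

\subsection{Proof strategy and earlier work}
We say that $T$ is \emph{split} if, after applying an automorphism and
inverting some of its elements,
\[
 T=\{a_i^m\mid 1\le i\le d,\ m\in X_i\},
\]
where each $X_i$ is a finite set of positive integers generating $\mathbb Z$.
Proposition~\ref{prop:three} applies to every generating set that is not split
(Lemma~\ref{lem:reduction}). Theorem~\ref{thm:main} then follows from a
computation for split sets.

\begin{prop}\label{prop:split}
Let $T$ be split. If, up to order, $X_2=\cdots=X_d=\{1\}$ and $X_1$ is $\{1\}$,
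$\{1,2\}$ or $\{1,3\}$, then $e(F_d,T)$ is $2d-1$, $\alpha$ or $\beta$,
respectively. In all other cases $e(F_d,T)>\beta$. Moreover,
$2d-1<\alpha<\beta$.
\end{prop}

For Theorem~\ref{thm:eq} one more statement is needed.

\begin{prop}\label{prop:rigid}
If $T$ is not split and $e(F_d,T)=\beta$, then an automorphism of $F_d$ carries
$T$ to a set essentially equivalent to $\Delta_d$.
\end{prop}

Several ideas below come from~\cite{FKT}: the division into split and non-split
sets by means of a minimal dependent subset, the $Q$-function, summing over the
forests obtained by deleting one generator while keeping a coset term, and
testing an extra generator against more than one basis. We reprove everything
that we take from there. Spanning forests were used earlier for isoperimetric
bounds in Cayley graphs, for example in~\cite{LPV}. Counting vertices with a
unique neighbor in a set is familiar from the theory of expanders~\cite{AC}.

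The simplifications are as follows.
\begin{enumerate}
\item The leaf count and the parity remark replace the analysis of components
and boundaries in \cite[Proposition 3.1]{FKT}.
\item We count in the balls of $T$ itself and reach $\beta$ at once.
In~\cite{FKT} one bounds the growth series of a subgroup of some rank $t$,
passes to a free product, and compares the resulting bounds as $t$ varies.
\item For generating sets of $\mathbb Z$ we compare balls instead of spheres.
Three residue classes then replace the case analysis of
\cite[Lemma 2.6]{FKT}.
\item The equality analysis in~\cite{FKT} rests on the growth gap for
quasi-convex subgroups~\cite{DFW}, Coornaert's estimate~\cite{Coo}, and an
estimate for shortest coset representatives. We replace all three by counting
the edges of one more forest (Lemma~\ref{lem:cosets}), and rank two needs no
separate analysis.
\end{enumerate}
The results of~\cite{FKT} on surface groups are not considered here.

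\subsection{Organization of the paper}
Proposition~\ref{prop:split} is proved in Section~\ref{sec:series}, and
Proposition~\ref{prop:three} in Section~\ref{sec:forests}. In
Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:eq}
is needed only for Proposition~\ref{prop:rigid} and Theorem~\ref{thm:eq}.

\section{Growth series and split generating sets}\label{sec:series}

For a finite subset $T$ of a group and $0<x<1$, let
\[
 P_T(x):=\sum_{g\in\form{T}}x^{|g|_T}=(1-x)\sum_{n\ge0}|B_T(n)|\,x^n,
 \qquad Q_T(x):=1-\frac1{P_T(x)} .
\]
We allow $P_T(x)=\infty$, in which case $Q_T(x)=1$. The next lemma is a form of
the standard formula for the growth series of a free product; see
\cite[Chapter VI]{dlH} and \cite[Section 2]{FKT}.

\begin{lem}\label{lem:product}
Suppose that $F_d=\form{T_1}*\cdots*\form{T_m}$ with each $T_i$ finite. Let
$T=T_1\sqcup\cdots\sqcup T_m$ and $\rho=1/e(F_d,T)$. Then
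$\sum_iQ_{T_i}(\rho)=1$.
\end{lem}

\begin{proof}
Evaluate all series at a point $x<\rho$, where they converge. The length of an
element is the sum of the lengths of the syllables in its normal form. Let
$R_i$ be the part of $P_T$ coming from elements whose last syllable lies in
$\form{T_i}$. Then $R_i=(P_T-R_i)(P_{T_i}-1)$, that is, $R_i=P_TQ_{T_i}$. From
$P_T=1+\sum_iR_i$ we get $Q_T=\sum_iQ_{T_i}$. By monotone convergence this
identity persists at $x=\rho<1$. Ball sizes are submultiplicative, so
$|B_T(n)|\ge\rho^{-n}$ for all $n$. Hence $P_T(\rho)=\infty$ and $Q_T(\rho)=1$.
\end{proof}

For the generating sets $\{1\}$, $\{1,2\}$, $\{1,3\}$ of $\mathbb Z$, the balls
of radius $n\ge1$ have $2n+1$, $4n+1$, $6n-1$ elements, respectively. (The last
ball is $[-3n,3n]$ without $\pm(3n-1)$.) Their $Q$-functions are therefore
\[
 Q_1=\frac{2x}{1+x},\qquad Q_2=\frac{4x}{1+3x},\qquad
 Q_3=\frac{6x}{1+2x}-\frac{2x}{1+x}.
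\]
On $(0,1)$ these functions are strictly increasing, and
\begin{equation}\label{eq:Q}
 Q_1<Q_2<Q_3,\qquad Q_1+Q_3=\frac{6x}{1+2x}<\frac{8x}{1+3x}=2Q_2 .
\end{equation}

\begin{lem}\label{lem:Z}
Every other finite set $X$ of positive integers generating $\mathbb Z$
satisfies $Q_X>Q_3$ on $(0,1)$.
\end{lem}

\begin{proof}
We have $q:=\max X\ge3$. Since $X$ generates $\mathbb Z$, it has an element
$p\notin\{q/2,q\}$. Then $0,p,-p$ are distinct modulo $q$. For $n\ge1$, the
ball $B_X(n)$ thus contains the $6n-1$ distinct integers
\[
 jq\quad(|j|\le n),\qquad jq\pm p\quad(|j|\le n-1).
\]
It suffices to show that one of these balls contains something more. If not,
then three residue classes cover $\mathbb Z$, so $q=3$, and the case $n=1$
gives $|X|=2$. This leaves $X=\{2,3\}$, for which $|B_X(2)|=13>11$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $\Phi_j:=Q_j+(d-1)Q_1$. For $j=1,2,3$, the equation $\Phi_j(1/\lambda)=1$
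reads
\[
 \frac{2d}{\lambda+1}=1,\qquad
 \frac4{\lambda+3}+\frac{2d-2}{\lambda+1}=1,\qquad
 \frac6{\lambda+2}+\frac{2d-4}{\lambda+1}=1 .
\]
By~\eqref{eq:roots}, the positive solutions are $2d-1$, $\alpha$ and $\beta$.
Lemma~\ref{lem:product} now gives the three stated growth rates. Since
$\Phi_1<\Phi_2<\Phi_3$ are increasing, we have $2d-1<\alpha<\beta$.

In every other case, either some $X_i$ is as in Lemma~\ref{lem:Z}, or at least
two of the $X_i$ differ from $\{1\}$. Either way $\sum_iQ_{X_i}>\Phi_3$, by
that lemma and~\eqref{eq:Q}. For $\rho=1/e(F_d,T)$, Lemma~\ref{lem:product}
gives $\Phi_3(\rho)<1=\Phi_3(1/\beta)$, and so $\rho<1/\beta$.
\end{proof}

\begin{exmp}[Upper bound for $\Delta_d$]\label{ex:triangle}
Let $h=(a_1a_2)^{-1}$. The words $a_1a_2$, $a_2h$, $ha_1$ and their inverses
represent elements of $\Delta_2$-length one, and they begin with six different
letters. Hence, in a geodesic word over $\Delta_2\cup\Delta_2^{-1}$, each
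letter has at most four possible successors. This gives
$P_{\Delta_2}(x)\le1+6x/(1-4x)$ for $x<1/4$, that is,
\[
 Q_{\Delta_2}(x)\le\frac{6x}{1+2x}.
\]
The last bound is trivially true for $x\ge1/4$ as well. For
$\rho=1/e(F_d,\Delta_d)$, Lemma~\ref{lem:product} yields
$1=Q_{\Delta_2}(\rho)+(d-2)Q_1(\rho)\le\Phi_3(\rho)$. Thus
$e(F_d,\Delta_d)\le\beta$.
\end{exmp}

\section{Growth estimate from leaves of forests}\label{sec:forests}

\begin{lem}\label{lem:leaves}
Let $A$ be a finite set of vertices of a $2d$-regular forest, meeting $c$ of
its components. Then at least $(2d-2)|A|+2c$ vertices outside $A$ have exactly
one neighbor in $A$.
\end{lem}

\begin{proof}
The edges with an endpoint in $A$ form a finite forest with at least $c$
components. In it the vertices of $A$ have degree $2d$, and the leaves are
precisely the vertices to be counted. A finite tree with at least one edge has
$2+\sum_v(\deg v-2)$ leaves, where $v$ runs over the non-leaves. Sum this over
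the components.
\end{proof}

Fix a finite generating set $T$ of $F_d$. Write $B_n:=B_T(n)$ and $b_n:=|B_n|$,
and let $S_n$ be the sphere of radius $n$. The edge $\{g,gt\}$ of the Cayley
graph carries the \emph{label} $t\in T$. For a subgroup $H$, let $c_H(n)$ be
the number of cosets $gH$ that meet $B_n$.

Theorem~\ref{thm:main} uses the next proposition only for $k=3$ and without the
term $c_H(n)$. That term and the case $k=4$ are for Section~\ref{sec:eq}.

\begin{prop}\label{prop:count}
Let $W\subset V\subset T$ with $|V|=d+1$ and $|W|=k\ge3$. Suppose that
$V\setminus\{y\}$ is independent for all $y\in W$, and let $H$ be any one of
the $k$ subgroups $\form{V\setminus\{y\}}$. Then for all $n\ge1$,
\begin{multline*}
 (k-1)(b_{n+1}-b_{n-1})+2(d+1-k)(b_n-b_{n-1})\\
 \ge k(2d-2)(b_n+b_{n-1})+2c_H(n).
\end{multline*}
\end{prop}

\begin{proof}
Put $Z:=V\setminus W$. For $n\ge1$, let $z_n$ be the number of vertices of
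$S_n$ joined to $S_{n-1}$ by an edge with label in $Z$. Among the pairs
$(g,z)\in S_n\times(Z\cup Z^{-1})$, at least $z_{n+1}$ have $gz\in S_{n+1}$,
and at least $z_n$ have $gz\in S_{n-1}$. Hence
\begin{equation}\label{eq:z}
 z_{n+1}+z_n\le2(d+1-k)(b_n-b_{n-1}).
\end{equation}

Now let $n\ge0$. For $y\in W$, the edges with labels in $V\setminus\{y\}$ form
a $2d$-regular forest $\Gamma_y$, whose components are the left cosets of
$\form{V\setminus\{y\}}$. Let $L_y\subset S_{n+1}$ be the set of vertices
outside $B_n$ with exactly one $\Gamma_y$-neighbor in $B_n$.

Suppose that $v$ belongs to all $k$ sets $L_y$. We claim that $v$ is joined to
$B_n$ by an edge with label in $Z$. Count the edges from $v$ to $B_n$ in each
of the $k$ forests; the total is $k$. An edge with label in $W$ contributes
exactly $k-1$ to this total, and $k-1$ does not divide $k$. The claim follows.

Thus at most $z_{n+1}$ vertices lie in all the sets $L_y$. Together with
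Lemma~\ref{lem:leaves}, this gives
\begin{equation}\label{eq:onestep}
 (k-1)(b_{n+1}-b_n)+z_{n+1}\ \ge\ \sum_{y\in W}|L_y|
 \ \ge\ k(2d-2)b_n+2c_H(n).
\end{equation}
Add the inequalities \eqref{eq:onestep} for $n$ and $n-1$, discard
$2c_H(n-1)$, and apply~\eqref{eq:z}.
\end{proof}

\begin{lem}\label{lem:rec}
Let $\gamma_0,\ldots,\gamma_m\ge0$, and suppose that
$b_{n+1}\ge\sum_j\gamma_jb_{n-j}$ for all large $n$. If $\mu>0$ satisfies
$\sum_j\gamma_j\mu^{-j}\ge\mu$, then $e(F_d,T)\ge\mu$. If
$\sum_j\gamma_j\mu^{-j}>\mu$, then $e(F_d,T)>\mu$.
\end{lem}

\begin{proof}
For a small enough $C>0$, induction gives $b_n\ge C\mu^n$ for all $n$. In the
strict case, apply this to a slightly larger $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
For $k=3$, Proposition~\ref{prop:count} rearranges to
\begin{equation}\label{eq:three}
 b_{n+1}\ge(2d-1)b_n+(4d-4)b_{n-1}+c_H(n).
\end{equation}
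By~\eqref{eq:roots} and Lemma~\ref{lem:rec}, we get $e(F_d,T)\ge\beta$.
\end{proof}

\begin{rem}
When $Z=\varnothing$, the proof of~\eqref{eq:onestep} works for any nonempty
finite set $A$ in any group. It gives
\[
 d\,|A(V\cup V^{-1})\setminus A|\ge(d+1)\bigl((2d-2)|A|+2\bigr),
\]
which is the expansion property of Magnus markings \cite[Lemma 1.3]{FKT}.
\end{rem}

\section{Reduction to split sets and proof of
Theorem~\ref{thm:main}}\label{sec:main}

We use three textbook facts \cite[Chapter I]{LS}. Subgroups of free groups are
free. A list of at most $r$ elements generating a free group of rank at least
$r$ is a basis. The centralizer of a nontrivial element of a free group is
cyclic.

Call a $d$-element set $U\subset F_d$ a \emph{rational basis} if it maps to a
basis of $H_1(F_d;\mathbb Q)$. Every generating set contains one. A subgroup
containing $U$ has rank at least $d$; in particular, $U$ is independent. The
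following reduction is extracted from \cite[Sections 3 and 4]{FKT}.

\begin{lem}\label{lem:reduction}
Let $T$ be a finite generating set of $F_d$ and $U\subset T$ a rational basis.
\begin{enumerate}
\item If $T$ is not split, then some $s\in T$ commutes with no element of $U$.
\item If $s\in T$ commutes with no element of $U$, then $V:=U\cup\{s\}$ has a
partition $V=W\sqcup Z$ such that $s\in W$, $|W|\ge3$,
$\form{V}=\form{W}*\form{Z}$, and $V\setminus\{y\}$ is independent for every
$y\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise $T$ lies in the union of the centralizers
$\form{p_1},\ldots,\form{p_d}$ of the elements of $U$. Then $p_1,\ldots,p_d$
generate $F_d$, so they form a basis. Retracting onto $\form{p_i}$ shows that
$T\cap\form{p_i}$ generates $\form{p_i}$. Hence $T$ is split.

(2) If $V$ is independent, take $W=V$. If not, let $W$ be a minimal subset of
$V$ that is not independent. It contains $s$, because $U$ is independent. No
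two elements of $V$ commute, so any two are independent, and $|W|\ge3$. A basis
of $\form{W}$ has fewer than $|W|$ elements. Together with $Z$, it gives a list
of at most $d$ generators of $\form{V}$, and this list must be a basis. So
$\form{V}=\form{W}*\form{Z}$ and $Z$ is independent. For $y\in W$, the set
$W\setminus\{y\}$ is independent by minimality, and hence so is
$V\setminus\{y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:three}, every generating
set that is not split has growth rate at least $\beta$.
Proposition~\ref{prop:split} then shows that $2d-1<\alpha<\beta$ are the three
smallest growth rates, and that the two split sets in the statement attain
$\alpha$ and $\beta$. Finally, deleting any one of $a_1$, $a_2$, $a_1a_2$ from
$\Delta_d$ leaves a basis. So $e(F_d,\Delta_d)=\beta$ by
Proposition~\ref{prop:three} and Example~\ref{ex:triangle}.
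\end{proof}

\section{The equality cases}\label{sec:eq}

\subsection{Counting cosets}
We need two more classical results \cite[Chapter I]{LS}. By Schreier's formula,
a subgroup of finite index $N$ in $F_d$ has rank $1+N(d-1)$. By M.~Hall's
theorem~\cite{Hall}, every finitely generated subgroup of $F_d$ is a free
factor of a subgroup of finite index. (Hall's theorem also appears in the
appendix of~\cite{FKT}, where it serves to reprove the growth gap
of~\cite{DFW} for free groups.)

\begin{lem}\label{lem:cosets}
Let $T$ be a finite generating set of $F_d$, and let $H$ be a proper subgroup
of rank $d$. Then there is $\ell\ge1$ such that $c_H(n+\ell)\ge b_n$ for all
$n\ge0$.
\end{lem}

\begin{proof}
By Schreier's formula, $H$ has infinite index. So Hall's theorem extends a
basis $Y$ of $H$ to a larger independent set $Y\sqcup\{h\}$. Put
$\ell:=|h|_T$. The edges $\{g,gy\}$ with $g\in F_d$ and $y\in Y\sqcup\{h\}$
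form a forest, in which each left coset of $H$ spans a subtree. Collapsing
these subtrees to points leaves a forest whose vertices are the cosets. In it,
the $b_n$ edges $\{g,gh\}$ with $g\in B_n$ have more than $b_n$ endpoints in
total. Each endpoint is a coset meeting $B_{n+\ell}$.
\end{proof}

\subsection{One extra generator}

\begin{lem}\label{lem:two}
Suppose that $e(F_d,T)=\beta$, that $U\subset T$ is a rational basis, and that
$s\in T$ commutes with no element of $U$. Then $U$ is a basis of $F_d$, and
$s=u^{\pm1}v^{\pm1}$ for some distinct $u,v\in U$ and some choice of signs.
\end{lem}

\begin{proof}
Take $V=W\sqcup Z$ as in Lemma~\ref{lem:reduction}(2).

First, $|W|=3$. Otherwise Proposition~\ref{prop:count}, applied to four
elements of $W$, gives
\[
 3b_{n+1}\ge(6d-2)b_n+(10d-11)b_{n-1}.
\]
By~\eqref{eq:roots} we have $(6d-2)\beta+10d-11-3\beta^2=\beta-(2d-1)>0$. So
Lemma~\ref{lem:rec} gives $e(F_d,T)>\beta$, a contradiction.

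Second, $H:=\form{V\setminus\{y\}}$ equals $F_d$ for every $y\in W$. Otherwise
\eqref{eq:three} and Lemma~\ref{lem:cosets} give
\[
 b_{n+1}\ge(2d-1)b_n+(4d-4)b_{n-1}+b_{n-\ell}\qquad(n\ge\ell),
\]
and again $e(F_d,T)>\beta$ by Lemma~\ref{lem:rec}. Taking $y=s$, we see that
$U$ is a basis of $F_d$.

Write $W=\{a,b,s\}$. Retracting $F_d=\form{W}*\form{Z}$ onto $\form{W}$ shows
that any two elements of $W$ generate $\form{W}$. In particular $s$ is a
reduced word in $a,b$, and it is not a power of $a$. Write it as $a^iwa^j$,
where the first and last letters of $w$ lie in $\{b,b^{-1}\}$. The reduced form
of a nonzero power of $w$ has this property too, and is at least as long as
$w$. So there is no cancellation between the factors of an alternating product
of nonzero powers of $a$ and of $w$. Since $b\in\form{a,s}=\form{a,w}$ is such
a product, $w$ has length one. Thus $s$ has exactly one letter from
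$\{b,b^{-1}\}$. By symmetry, it has exactly one letter from $\{a,a^{-1}\}$.
\end{proof}

\subsection{Further generators}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By Lemmas~\ref{lem:reduction}(1) and~\ref{lem:two}, after inverting some
elements of $T$ we have
\[
 \Delta:=\{a,b,c\}\sqcup Z\subset T,
\]
where $\{a,b\}\sqcup Z$ is a basis of $F_d$ and $c=ab$. The set $\Delta$ is an
automorphic image of $\Delta_d$, so it suffices to prove $T=\Delta$.

The sets $\{a,b\}\sqcup Z$, $\{a,c\}\sqcup Z$ and $\{b,c\}\sqcup Z$ are bases
contained in $T$. A basis element commutes only with its own powers. Hence
Lemma~\ref{lem:two} gives the following.
\begin{itemize}
\item[$(*)$] In each of these three bases, every element of $T$ is a power of a
single letter or has length two.
\end{itemize}
Let $t\in T\setminus\Delta$, and write it as a reduced word in the first basis.
Since $T\cap T^{-1}=\varnothing$, this word has length at least two, and
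$t\ne c^{\pm1}$.

If $t$ involves $a$ but not $b$, then substituting $a=cb^{-1}$ gives a reduced
word in the third basis. It has length at least three and involves both $b$ and
$c$, contrary to $(*)$. If $t$ involves $b$ but not $a$, the substitution
$b=a^{-1}c$ gives the same contradiction in the second basis. If $t$ involves
both, then it has length two, so $t$ or $t^{-1}$ is one of
\[
 ab^{-1}=ac^{-1}a,\qquad a^{-1}b=a^{-2}c,\qquad a^{-1}b^{-1}=a^{-1}c^{-1}a .
\]
Each of these violates $(*)$. We conclude that $t\in\form{Z}$.

Thus $T=\{a,b,c\}\sqcup Z'$ with $Z\subset Z'\subset\form{Z}$. Both $T$ and
$\Delta$ have growth rate $\beta$, so Lemma~\ref{lem:product} gives
\[
 Q_{Z'}(1/\beta)=Q_Z(1/\beta)=1-Q_{\{a,b,c\}}(1/\beta)<1 .
\]
Therefore the sums $\sum_g\beta^{-|g|_{Z'}}$ and $\sum_g\beta^{-|g|_Z}$ over
$g\in\form{Z}$ are finite and equal. Since $|g|_{Z'}\le|g|_Z$, they agree term
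by term. So every element of $Z'$ has $Z$-length one, and $Z'=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $e(F_d,T)\in\{\alpha,\beta\}$. If $T$ is split, apply
Proposition~\ref{prop:split}. If not, then $e(F_d,T)=\beta$ by
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:three}, and
Proposition~\ref{prop:rigid} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AC}
N.~Alon and M.~Capalbo,
\emph{Explicit unique-neighbor expanders},
Proc. 43rd IEEE Symposium on Foundations of Computer Science, 2002, 73--79.

\bibitem{Coo}
M.~Coornaert,
\emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au
sens de Gromov},
Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{DFW}
F.~Dahmani, D.~Futer and D.~T.~Wise,
\emph{Growth of quasiconvex subgroups},
Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 505--530.

\bibitem{FKT}
K.~Fujiwara, S.~Kim and R.~Tanaka,
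\emph{Small growth rates of free groups},
preprint, 2026, arXiv:2607.17444.

\bibitem{FS}
K.~Fujiwara and Z.~Sela,
\emph{The rates of growth in a hyperbolic group},
Invent. Math. \textbf{233} (2023), 1427--1470.

\bibitem{Hall}
M.~Hall, Jr.,
\emph{Coset representations in free groups},
Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{dlH}
P.~de la Harpe,
\emph{Topics in geometric group theory},
Chicago Lectures in Mathematics, University of Chicago Press, 2000.

\bibitem{LS}
R.~C.~Lyndon and P.~E.~Schupp,
\emph{Combinatorial group theory},
Springer, 1977.

\bibitem{LPV}
R.~Lyons, M.~Pichot and S.~Vassout,
\emph{Uniform non-amenability, cost, and the first $\ell^2$-Betti number},
Groups Geom. Dyn. \textbf{2} (2008), 595--617.

\end{thebibliography}

\end{document}
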